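\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[top=35mm,bottom=35mm,left=35mm,right=35mm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\Zh{\widehat{\mathbb{Z}}}
\def\eps{\varepsilon}

\title{Rigidity of Rational Distance Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a positive definite rational quadratic space $V$, let $G(V)$ be the
graph joining points of $V$ at distance one. We prove that in dimension at
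least three this graph determines $V$, and that a finite subgraph is enough
to recognize it. In particular, we classify up to isomorphism the
single-distance graphs on $\QQ^n$ for every $n$, completing work of Bau,
Johnson and Noble. In dimension $n\geq 5$ we prove that every map
$V\to\RR^n$ preserving distance one is an isometry. This extends the rational
Beckman--Quarles theorem from the sum of squares to all positive definite
forms, and from distance one to all distances. The proofs use inversive
geometry and the circle method.
\end{abstract}

\maketitle

\section{Introduction}

The Beckman--Quarles theorem \cite{BQ}, proved in 1953, says that for
$n\geq 2$ a map $\RR^n\to\RR^n$ which preserves distance one is an isometry.
Neither continuity nor injectivity is assumed. By scaling, the same is true
for any other fixed distance.

Over the rationals one cannot rescale freely, and the choice of the distance
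becomes an arithmetic matter. If $d>0$ occurs as a distance in $\QQ^n$, let
$G(\QQ^n,d)$ be the graph on $\QQ^n$ in which two points are adjacent when
they are at distance $d$. In small dimensions these graphs can be folded:
$G(\QQ^n,1)$ is bipartite for $n\leq 3$, while $G(\QQ^4,1)$ is
four-colourable and contains a clique of size four \cite{BP}. Hence the
Beckman--Quarles theorem fails for $\QQ^n$ when $n\leq 4$.

For $n\geq 5$, Benz and Lenz proved that a self-map of $\QQ^n$ preserving both
distances $1$ and $2$ is an isometry, see \cite{Lenz}. Distance one alone was
shown to be sufficient by Tyszka \cite{Tyszka8} for $n=8$, by Zaks
\cite{Zaks} for infinitely many $n$, and by Connelly and Zaks \cite{CZ} for
all even $n\geq 6$; Hibi \cite{Hibi} treats the remaining $n\geq5$. These
results concern the graph $G(\QQ^n,1)$ and rest on explicit rational
configurations built from regular simplices, which need not exist for other
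distances.

This leads one to ask how $G(\QQ^n,d)$ depends on $d$. Bau, Johnson and Noble
\cite{BJN} proved that all these graphs are isomorphic if and only if $n=1,2$
or $n$ is a multiple of four. In the other dimensions their theorem shows
that there is more than one isomorphism class, but does not say what the
classes are.

It is natural to allow all quadratic forms. If $(V,Q)$ is a positive definite
quadratic space, let $G(V)$ be the graph on $V$ in which $x$ and $y$ are
adjacent when $Q(x-y)=1$. Then $G(\QQ^n,d)$ is the graph of the form
$(x_1^2+\dots+x_n^2)/d^2$. A \emph{homomorphism} of graphs is a map that
sends edges to edges.

\begin{problem}\label{intro:problem}
Let $V$ and $W$ be positive definite rational quadratic spaces of the same
dimension $n\geq3$, both representing $1$. When are $G(V)$ and $G(W)$
isomorphic? If $n\geq 5$, is every homomorphism $G(V)\to G(W)$ an isometry?
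\end{problem}

We answer both questions. For the graphs $G(\QQ^n,d)$ the outcome is the
following.

\begin{theorem}\label{theo:MAIN}
Let $d$ and $d'$ be distances occurring in $\QQ^n$ and $\QQ^{n'}$. The graphs
$G(\QQ^n,d)$ and $G(\QQ^{n'},d')$ are isomorphic if and only if $n=n'$ and
$(d'/d)^2$ belongs to the group $D_n$ in Table~\ref{table:Dn}.

Assume that $n=n'$ and $(d'/d)^2\notin D_n$. If $n=3$, then $G(\QQ^n,d)$ is
not isomorphic to a subgraph of $G(\QQ^n,d')$. If $n\geq 5$, then there is no
homomorphism from the first graph to the second.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand\arraystretch{1.25}
\begin{tabular}{l|l|l}
\hline
$n$ & $D_n$ & Isomorphism classes\\
\hline
odd & non-zero rational squares & one if $n=1$, else infinitely many\\
\hline
$2 \bmod 4$ & non-zero sums of two rational squares & one if $n=2$, else infinitely many\\
\hline
$0 \bmod 4$ & positive rationals & one\\
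\hline
\end{tabular}
\medskip
\caption{Classification of the graphs $G(\QQ^n,d)$.}\label{table:Dn}
\end{table}

Theorem~\ref{theo:MAIN} comes from two rigidity statements. In both of them
the target may be defined over any ordered field, for instance $\QQ$ or
$\RR$. We call a map $\varphi$ an \emph{isometry} if
$Q(\varphi(x)-\varphi(y))=Q(x-y)$ for all $x,y$ in its domain.

\begin{theorem}\label{theo:BQ}
Let $V$ be a positive definite rational quadratic space of dimension
$n\geq 5$, and let $W$ be a positive definite quadratic space of dimension at
most $n$ over an ordered field. Every homomorphism $G(V)\to G(W)$ is an
isometry.
\end{theorem}

The examples above show that the bound $n\geq5$ cannot be lowered, so in
dimensions three and four some hypothesis on the map is needed. We say that a
homomorphism is \emph{faithful} if it is an isomorphism onto an induced
subgraph.

\begin{theorem}\label{theo:faithful}
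Let $V$ be a positive definite rational quadratic space of dimension
$n\geq 3$ representing $1$, and let $W$ be a positive definite quadratic space
of dimension at most $n$ over an ordered field. Every faithful homomorphism
from a connected component of $G(V)$ to $G(W)$ is an isometry. If $n=3$, the
same holds for every injective homomorphism.
\end{theorem}

The $290$-theorem \cite{BH} reduces the representation of all positive
integers by a quadratic form to the representation of finitely many. There
is a finite criterion for distance graphs as well.

\begin{corollary}\label{intro:corollary}
Let $V$ be as in Theorem~\ref{theo:faithful}. There is a finite induced
subgraph $H_V$ of $G(V)$ such that, for every positive definite rational
quadratic space $W$ of dimension at most $n$, the following are equivalent:
\begin{itemize}
\item[(i)] $W$ is isometric to $V$;
\item[(ii)] $G(W)$ is isomorphic to $G(V)$;
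\item[(iii)] there is a faithful homomorphism $H_V\to G(W)$.
\end{itemize}
In \textup{(iii)} the word `faithful' can be replaced by `injective' if
$n=3$, and can be omitted if $n\geq 5$.
\end{corollary}

The graph $H_V$ is obtained by compactness, and we have no bound on its size.
We also do not decide whether injectivity suffices in
Theorem~\ref{theo:faithful} when $n=4$.

The proof of Theorem~\ref{theo:faithful}, in Section~\ref{S3}, is elementary.
An inversion turns the unit spheres through a vertex into hyperplanes. We
show that the map becomes affine on each of them, by the argument behind
Reim's theorem on concyclic points, and then glue these affine maps together.

Theorem~\ref{theo:BQ} needs analytic methods, which are set up in
Section~\ref{S4}. Unit vectors of denominator $m$ are representations of
$m^2$ by an integral form, and in at least five variables the circle method
describes their distribution. We use Magyar's formula \cite{Magyar}, which
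generalizes that of Magyar, Stein and Wainger \cite{MSW}. Separating low from
high frequencies in order to find distances is an idea of Bourgain
\cite{Bourgain}, brought to the integers by Magyar \cite{MagyarDist}. We
combine it with Young measures, in the manner of compensated compactness
\cite{Tartar}. This replaces a homomorphism by a limit object on
$\RR^n\times\Zh^n$, on which \emph{real} unit-distance configurations can be
tested, so that no rational simplices are required. In Section~\ref{S5} we
deduce from a theorem of Tyszka \cite{Tyszka} that the homomorphism is an
isometry on average, and then that it is one at every point.
Corollary~\ref{intro:corollary} and Theorem~\ref{theo:MAIN} are proved in
Sections~\ref{S6} and~\ref{S7}.

\section{Quadratic spaces and distance graphs}\label{S2}

All quadratic spaces are positive definite. On each of them we denote the form
by $Q$, and we put $B(x,y)=\frac12(Q(x+y)-Q(x)-Q(y))$ and $|x|=\sqrt{Q(x)}$.
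A line meets a sphere in at most two points. A space of dimension at most $n$
over an ordered field $F$ embeds isometrically in $\overline F^{\,n}$ with the
sum of squares, where $\overline F$ is the real closure of $F$.

Throughout, $V$ is a rational space of dimension $n\geq3$ and
\[
S=\{v\in V: Q(v)=1\}.
\]
The set of neighbours of $x$ in $G(V)$ is $N(x)=x+S$, and the connected
components are the cosets of the group $\Lambda$ generated by $S$. By
stereographic projection, a sphere defined over $\QQ$ with one rational point
has a dense set of rational points. Thus, if $S\neq\emptyset$, then $S$ spans
$V$, and a quadratic form vanishing on $S$ is zero. The last assertion also
holds for forms with coefficients in an extension of $\QQ$, as one sees by
expanding the coefficients in a $\QQ$-basis.

Let $H\subset V$ be an affine hyperplane, let $z\notin H$ and let $y$ be the
reflection of $z$ in $H$. Then $H$ is the set of points equidistant from $y$
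and $z$, so
\begin{equation}\label{eq:reflection}
N(y)\cap N(z)=H\cap N(z).
\end{equation}
If this set is non-empty and $z\in\Lambda$, then $y\in\Lambda$. We will also
use that an affine subspace missing finitely many given points (at least one)
lies in an affine hyperplane missing them.

\begin{lemma}\label{lem:paths}
If $n\geq5$, any two points $x,y\in V$ are joined in $G(V)$ by a path with at
most $|x-y|+2$ edges. In particular $S\neq\emptyset$ and $\Lambda=V$.
\end{lemma}

\begin{proof}
Suppose first that $0<Q(x-y)<4$. The space $(x-y)^\perp$ has dimension at
least four, so it represents every positive rational by the Hasse--Minkowski
theorem \cite[Ch.~IV]{Serre}. Choose $u$ in it with $Q(u)=1-Q(x-y)/4$. Then
$u+(x+y)/2$ is adjacent to $x$ and $y$. In general, divide the segment from
$x$ to $y$ into $\lfloor |x-y|/2\rfloor+1$ equal parts.
\end{proof}

\section{Proof of Theorem \ref{theo:faithful}}\label{S3}

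Let $F$ be the ground field of $W$. After a translation we are given an
injective homomorphism $\varphi\colon\Lambda\to W$. We only use the following
weak form of faithfulness.
\begin{itemize}
\item[$(*)$] Let $y,z\in\Lambda$ be distinct points with at least two common
neighbours, and let $w\in N(z)$. If $\varphi(w)$ is adjacent to $\varphi(y)$,
then $w$ is adjacent to $y$.
\end{itemize}

\begin{lemma}
If $n=3$, every injective homomorphism satisfies $(*)$.
\end{lemma}

\begin{proof}
The set $C=N(y)\cap N(z)$ is a circle with infinitely many points, in a plane
missing $z$. Suppose that $w\in N(z)\setminus C$ and that $\varphi(w)$ is
adjacent to $\varphi(y)$. Choose $a\in C$ off the line through $z$ and $w$,
and then $b\in C$ off the plane through $z,w,a$. The plane through $w,a,b$
misses $z$; let $y_1$ be the reflection of $z$ in it. By
\eqref{eq:reflection}, $y_1$ is adjacent to $w,a,b$, and in particular
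$y_1\neq y$.

The three distinct points $\varphi(y),\varphi(y_1),\varphi(z)$ are now all
adjacent to $\varphi(w),\varphi(a),\varphi(b)$. The latter are distinct
points of a sphere, hence not collinear. Since $\dim W\leq3$, their common
neighbours lie on a line and on a sphere, so there are at most two of them.
This is a contradiction.
\end{proof}

From now on $n\geq 3$ is arbitrary and $(*)$ holds. We first study $\varphi$
near the vertex $0$, assuming as we may that $\varphi(0)=0$. On both
$V\setminus\{0\}$ and $W\setminus\{0\}$ consider the involution
$\iota(w)=2w/Q(w)$. For $p\neq0$, the point $\iota(p)$ is adjacent to $y$ if
and only if
\begin{equation}\label{eq:sphere}
(Q(y)-1)\,Q(p)-4B(p,y)+4=0.
\end{equation}
So for a unit vector $z$, in $V$ or in $W$, the inversion maps
$N(z)\setminus\{0\}$ onto the hyperplane
\[
\Pi_z=\{p: B(p,z)=1\}.
\]
The only unit vector in $\Pi_z$ is $z$. Put
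$g=\iota\circ\varphi\circ\iota$. This map is injective, and
$g(\Pi_z)\subseteq\Pi_{\varphi(z)}$ for all $z\in S$. Lines and affine spans
in $W$ are taken over $F$.

\subsection{Lines}

\begin{lemma}\label{lem:lines}
Let $z\in S$. Then $\dim W=n$, the set $g(\Pi_z\setminus\{z\})$ spans
$\Pi_{\varphi(z)}$, and $g$ maps each line of $\Pi_z$ missing $z$ into a line.
\end{lemma}

\begin{proof}
Let $A\subset\Pi_z$ be an affine subspace missing $z$, and let
$p\in\Pi_z\setminus A$. Choose an affine hyperplane $A'$ of $\Pi_z$ which
contains $A$ and misses $z$ and $p$. Let $y$ be the reflection of $z$ in the
linear span of $A'$. Then $y\in S$ and $\Pi_y\cap\Pi_z=A'$. Hence
$g(A)\subseteq\Pi_{\varphi(y)}$, whereas $g(p)\notin\Pi_{\varphi(y)}$ by
$(*)$. Therefore $g(p)$ is not in the affine span of $g(A)$.

Given a line $A_1\subset\Pi_z$ missing $z$, choose affine subspaces
$A_1\subset\dots\subset A_{n-2}$ of $\Pi_z$ missing $z$, with $\dim A_i=i$,
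and put $A_{n-1}=\Pi_z\setminus\{z\}$. The dimensions of the spans of
$g(A_1),\dots,g(A_{n-1})$ increase strictly. The first is at least $1$ and
the last is at most $\dim W-1\leq n-1$. So they are $1,\dots,n-1$.
\end{proof}

\subsection{Midpoints}

\begin{lemma}\label{lem:affine}
For each $z\in S$ there is a $\QQ$-affine map $g_z\colon\Pi_z\to W$ which
agrees with $g$ on $\Pi_z\setminus\{z\}$.
\end{lemma}

\begin{proof}
Let $o+\QQ a$ be a line of $\Pi_z$ missing $z$, and put $a'=g(o+a)-g(o)$. By
Lemma~\ref{lem:lines},
\[
g(o+ta)=g(o)+\rho_a(t)\,a'\qquad(t\in\QQ)
\]
for an injective function $\rho_a\colon\QQ\to F$ with $\rho_a(0)=0$ and
$\rho_a(1)=1$. We claim that $\rho_a(-1)=-1$.

Choose $b\in z^\perp$, independent of $a$, such that $z$ lies neither on
$o+\QQ b$ nor on any of the four lines joining $o\pm a$ to $o\pm b$. This
excludes finitely many lines of $z^\perp$, so it is possible. Put
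$P=o+\QQ a+\QQ b$. For $\eps=\pm1$ and $\tau\in\QQ$, let $\lambda$ be the
linear form on $\QQ a+\QQ b$ with $\lambda(a)=\eps Q(a)+\tau$ and
$\lambda(b)=\eps Q(b)+\tau$. The four points
\begin{equation}\label{eq:four}
o+\eps a,\qquad o+\frac{\tau}{Q(a)}\,a,\qquad o+\eps b,\qquad o+\frac{\tau}{Q(b)}\,b
\end{equation}
lie on the circle $Q(p-o)-\lambda(p-o)+\eps\tau=0$ of $P$. The function
\[
\mu(p)=Q(p)-Q(p-o)+\lambda(p-o)-\eps\tau
\]
is affine on $P$, so it extends to a linear form on the linear span of $P$.
At the points \eqref{eq:four} we have $\mu(p)=Q(p)$, and so their images under
$\iota$ lie in the plane $E=\{\mu=2\}$, which misses $0$. If $z\in E$, then
$z\in P$, say $z=o+sa+tb$. In that case $\mu(z)$ is an affine function of
$\tau$ with slope $s+t-\eps$, which is non-zero by the choice of $b$. Hence we
can fix $\tau\notin\{0,\pm Q(a),\pm Q(b)\}$ such that $z\notin E$ for both
values of $\eps$.

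For each $\eps$, choose a hyperplane containing $E$ and missing $0$ and $z$,
and let $y$ be the reflection of $z$ in it. By \eqref{eq:reflection}, $y$ is
adjacent to the images under $\iota$ of the points \eqref{eq:four}, but not
to $0$. By $(*)$ we get $Q(\varphi(y))\neq1$. The images of \eqref{eq:four}
under $g$ are zeros of the polynomial
\[
f(p)=(Q(\varphi(y))-1)\,Q(p)-4B(p,\varphi(y))+4
\]
from \eqref{eq:sphere}. Thus $t\mapsto f(g(o)+ta')$ is a quadratic polynomial
with the distinct roots $\rho_a(\eps)$ and $\rho_a(\tau/Q(a))$, and similarly
for $b$. Taking the product of the roots, we find
\[
\rho_a(\eps)\,\rho_a\Bigl(\frac{\tau}{Q(a)}\Bigr)\,Q(a')
=\frac{f(g(o))}{Q(\varphi(y))-1}
=\rho_b(\eps)\,\rho_b\Bigl(\frac{\tau}{Q(b)}\Bigr)\,Q(b').
\]
The outer terms are non-zero. Dividing their equality for $\eps=-1$ by that
for $\eps=1$ gives $\rho_a(-1)=\rho_b(-1)$. The same argument with $-a$ in
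place of $a$ gives $\rho_{-a}(-1)=\rho_b(-1)$. On the other hand
$\rho_{-a}(-1)=1/\rho_a(-1)$ by definition. So $\rho_a(-1)^2=1$, and the claim
follows from injectivity.

We have shown that $g(o+a)+g(o-a)=2g(o)$ whenever $o+\QQ a$ misses $z$.
Therefore $g$ is $\QQ$-affine on every affine subspace of $\Pi_z$ missing $z$.
Choose an affine basis of $\Pi_z$ such that the hyperplanes of $\Pi_z$ spanned
by its facets miss $z$, and let $g_z$ be the affine map that agrees with $g$
on this basis. Then $g_z=g$ on those hyperplanes. Any other point $p\neq z$
lies on a line which misses $z$ and meets two of them in distinct points.
Hence $g_z(p)=g(p)$.
\end{proof}

\subsection{Gluing}

If $y,z\in S$ are distinct, then $\Pi_y\cap\Pi_z$ contains neither $y$ nor
$z$, so $g_y=g_z=g$ on it. Choose $z_0,\dots,z_n\in S$ in general position, so
that the hyperplanes $\Pi_{z_j}$ are spanned by the facets of a simplex. Let
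$T\colon V\to W$ be the $\QQ$-affine map which agrees with $g$ at the vertices
of this simplex. Then $T=g_{z_j}$ on $\Pi_{z_j}$.

The functions $B(\cdot,z_j)-1$ form a basis of the affine functions on $V$.
For any other $z\in S$, their restrictions therefore span the affine functions
on $\Pi_z$, a space of dimension $n\geq3$. So at least two of the sets
$\Pi_z\cap\Pi_{z_j}$ are distinct hyperplanes of $\Pi_z$. As $T=g_z$ on both,
we get $T=g_z$ on $\Pi_z$.

Extend $T$ to an $F$-affine map $p\mapsto Lp+c$ from $V\otimes F$ to $W$. By
Lemma~\ref{lem:lines} it maps the hyperplane $B(p,z)=1$ onto
$\Pi_{\varphi(z)}$ for every $z\in S$. In particular it is surjective, hence
bijective, and there are $\gamma_z\in F^\times$ with
\[
B(Lp+c,\varphi(z))-1=\gamma_z\,(B(p,z)-1)\qquad(p\in V\otimes F).
\]
Let $M$ be the inverse of the adjoint of $L$. Comparing linear and constant
terms gives $\varphi(z)=\gamma_zMz$ and $\gamma_z(1+B(c,Mz))=1$. Since
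$\varphi(z)$ is a unit vector,
\[
Q(Mz)=(1+B(c,Mz))^2\qquad(z\in S).
\]
Replacing $z$ by $-z$ shows that $B(c,Mz)=0$ for all $z\in S$. Hence $c=0$,
$\gamma_z=1$, and $Q(Mz)=Q(z)$ on $S$. It follows that $M$ is a linear
isometry and $L=M$. Since a linear isometry commutes with $\iota$, we obtain
\[
\varphi(z)=Tz,\qquad \varphi(z+v)=T(z+v)\qquad(z,v\in S,\ v\neq\pm z).
\]

The same argument applies at any $x\in\Lambda$. It gives a linear isometry
$T_x$ with $\varphi(x+w)-\varphi(x)=T_xw$ for $w=z$ and $w=z+v$ as above. Then
\[
T_{x+z}v=\varphi(x+z+v)-\varphi(x+z)=T_xv\qquad(v\in S,\ v\neq\pm z),
\]
so $T_{x+z}=T_x$ for all $z\in S$. Therefore $T_x=T$ for all $x\in\Lambda$,
and $\varphi=T$ on $\Lambda$. This proves Theorem~\ref{theo:faithful}.\qed

\section{Analytic methods}\label{S4}

In this section and the next, $n\geq5$. Choose a basis in which $Q$ has
integer coefficients, and identify $V$ with $\QQ^n$. We give $\RR^n$ the
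Euclidean structure defined by $Q$, and let $\sigma_\infty$ be the
rotation-invariant probability measure on its unit sphere. We write
$e(t)=e^{2\pi it}$, we denote by $y\cdot\xi$ the standard dot product, and we
take Fourier transforms with the kernel $e(y\cdot\xi)$. Implied constants may
depend on $Q$.

\subsection{Representations of squares}

For a positive integer $m$ put
\[
R_m=\{y\in\ZZ^n: Q(y)=m^2\},\qquad
s_m(\xi)=\frac1{|R_m|}\sum_{y\in R_m}e(y\cdot\xi),
\]
so that $R_m/m\subseteq S$. Define the Gauss sums
\[
\mathcal G(a,\ell,q)=q^{-n}\sum_{y\bmod q}e\Bigl(\frac{aQ(y)+\ell\cdot y}{q}\Bigr).
\]
We have the standard bounds $\mathcal G(a,\ell,q)\ll q^{-n/2}$ for $(a,q)=1$
and $\widehat\sigma_\infty(\eta)\ll(1+|\eta|)^{-1}$. The following is the
quadratic case of the approximation formula in \cite{Magyar}.

\begin{theorem}[Magyar]\label{thm:magyar}
Let $Q$ be a positive definite integral form in $n\geq5$ variables. There are
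constants $c_Q,\delta>0$ and a smooth function $\psi$, supported in
$(-\frac12,\frac12)^n$ and equal to $1$ near $0$, such that uniformly in $\xi$
\[
\frac{c_Q}{N^{n/2-1}}\sum_{Q(y)=N}e(y\cdot\xi)
=\sum_{q\geq1}\sum_{\substack{a\bmod q\\(a,q)=1}}e\Bigl(-\frac{aN}q\Bigr)M_{a,q}(\xi)
+O(N^{-\delta}),
\]
where
$M_{a,q}(\xi)=\sum_{\ell\in\ZZ^n}\mathcal G(a,\ell,q)\,\psi(q\xi-\ell)\,
\widehat\sigma_\infty\bigl(\sqrt N(\xi-\ell/q)\bigr)$.
\end{theorem}

Call a sequence of positive integers \emph{divisible} if every positive
integer divides all but finitely many of its terms. An example is the sequence
of factorials. This property is kept on passing to a subsequence, and on
dividing by a fixed positive integer after discarding finitely many terms.

Let $X=\RR^n\times\Zh^n$, with Haar measure $d\omega$ equal to the product of
Lebesgue measure and the Haar probability measure. Its dual group is
$\RR^n\times(\QQ/\ZZ)^n$. Let $\sigma_m$ be the uniform probability measure on
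the points $(y/m,y)\in X$ with $y\in R_m$. Then
$\widehat\sigma_m(\eta,\beta)=s_m(\beta+\eta/m)$.

\begin{proposition}\label{prop:circle}
Let $m$ run through a divisible sequence.
\begin{itemize}
\item[(i)] We have $|R_m|\sim c\,m^{n-2}$, where $c>0$ depends only on $Q$.
\item[(ii)] For every $\eps>0$ there are $q_0$ and $A$ such that, for large
$m$, we have $|s_m(\xi)|\leq\eps$ unless $\xi$ is within $A/m$ of
$q_0^{-1}\ZZ^n$.
\item[(iii)] There is an integer $k$ such that
$\int_{[0,1]^n}|s_m(\xi)|^{2k}d\xi\ll m^{-n}$ for large $m$.
\item[(iv)] The measures $\sigma_m$ converge weakly to
$\sigma=\sigma_\infty\times\kappa$, where $\kappa$ is a probability measure on
$\Zh^n$ which does not depend on the sequence.
\item[(v)] The closed subgroup generated by the support of $\kappa$ is open.
For every integer $j\neq0$, the image of $\kappa$ under multiplication by $j$
is absolutely continuous with respect to $\kappa$.
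\end{itemize}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:magyar} with $N=m^2$. For each $q$ at most one $\ell$
contributes, so the $q$th term is $O(q^{1-n/2})$. This is summable because
$n\geq5$, and we may pass to the limit term by term. For fixed $q$ we have
$e(-am^2/q)=1$ eventually.

Taking $\xi=0$ gives
$c_Qm^{2-n}|R_m|\to\mathfrak S=\sum_q\sum_a\mathcal G(a,0,q)$. This is the
absolutely convergent product of the local densities of the equation $Q=0$.
Each factor is positive, because a non-degenerate form in at least five
variables has a non-singular zero over every $\QQ_p$. This proves (i). For
large $m$ it follows that
\begin{equation}\label{eq:decay}
|s_m(\xi)|\ll m^{-2\delta}+\sum_{q\geq1}
\frac{q^{1-n/2}}{1+m\operatorname{dist}(\xi,q^{-1}\ZZ^n)}.
\end{equation}
To get (ii), truncate the sum at a large $J$ and take $q_0=J!$ and $A$ large.
If $2k>n$, the $q$th term of \eqref{eq:decay} has $L^{2k}$-norm
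$O(q^{1-n/2}(q/m)^{n/2k})$. So (iii) follows from Minkowski's inequality, for
any $k>\max\{n,n/(4\delta)\}$.

Next fix $\eta\in\RR^n$ and $\beta\in\QQ^n$, and take $\xi=\beta+\eta/m$. The
terms with $q\beta\notin\ZZ^n$ tend to zero by the decay of
$\widehat\sigma_\infty$. Hence
\[
\widehat\sigma_m(\eta,\beta)\longrightarrow
\widehat\sigma_\infty(\eta)\cdot\frac1{\mathfrak S}
\sum_{q:\,q\beta\in\ZZ^n}\ \sum_{\substack{a\bmod q\\(a,q)=1}}\mathcal G(a,q\beta,q).
\]
All the $\sigma_m$ are supported on one compact set, so this proves (iv), the
second factor being $\widehat\kappa(\beta)$.

The formula shows that $\widehat\kappa(\beta)\to0$ as the denominator of
$\beta$ grows. So only finitely many characters are trivial on the support of
$\kappa$, which is the first part of (v). Finally, multiplication by $j$ maps
$R_{m/|j|}$ injectively into $R_m$. By (i) and (iv), applied to both $m$ and
$m/|j|$, the image of $\kappa$ is at most $|j|^{n-2}\kappa$.
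\end{proof}

\subsection{The limit of a homomorphism}

Let $\varphi\colon G(V)\to G(\RR^n)$ be a homomorphism. By
Lemma~\ref{lem:paths}, it is bounded on bounded sets. Consider the measures on
$X\times\RR^n$ which give mass $m^{-n}$ to each of the points
\[
\bigl((y/m,\,y),\ \varphi(y/m)\bigr),\qquad y\in\ZZ^n.
\]
They are locally uniformly bounded, so they converge vaguely along a divisible
sequence of $m$, which we now fix. The points $(y/m,y)$ equidistribute in $X$,
so the limit projects to $d\omega$. Disintegrating it, we obtain probability
measures $\nu_\omega$ on $\RR^n$, with locally uniformly bounded supports, such
that
\begin{equation}\label{eq:young}
m^{-n}\sum_{y\in\ZZ^n}h\bigl((y/m,y),\varphi(y/m)\bigr)\longrightarrow
\int_X\int_{\RR^n} h(\omega,t)\,d\nu_\omega(t)\,d\omega
\end{equation}
for every continuous $h$ that vanishes when $\omega$ is outside a compact set.

\begin{proposition}\label{prop:limit}
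For $(d\omega\times\sigma)$-almost every $(\omega,s)$, every point of
$\operatorname{supp}\nu_\omega$ is at distance one from every point of
$\operatorname{supp}\nu_{\omega+s}$.
\end{proposition}

\begin{proof}
Let $\chi\geq0$ be a continuous, compactly supported function on $\RR^n$, also
viewed as a function on $X$. For real polynomials $h_1,h_2$ on $\RR^n$ put
\[
f_{i,m}(y)=\chi(y/m)\,h_i(\varphi(y/m)),\qquad
f_i(\omega)=\chi(\omega)\int h_i\,d\nu_\omega .
\]
We claim that
\begin{equation}\label{eq:mixing}
\frac{1}{m^n|R_m|}\sum_{y\in\ZZ^n}\sum_{v\in R_m}f_{1,m}(y)f_{2,m}(y+v)
\longrightarrow\iint f_1(\omega)f_2(\omega+s)\,d\sigma(s)\,d\omega .
\end{equation}
By Plancherel's formula on $\ZZ^n$ and on $X$, the two sides are
\[
m^{-n}\int_{[0,1]^n}\overline{\widehat f_{1,m}}\,\widehat f_{2,m}\,s_m\,d\xi
\qquad\text{and}\qquad
\sum_{\beta\in(\QQ/\ZZ)^n}\int_{\RR^n}\overline{\widehat f_1}\,\widehat f_2\,\widehat\sigma\,d\eta .
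\]
Given $\eps>0$, take $q_0$ and $A$ from Proposition~\ref{prop:circle}(ii), and
let $\Omega$ be the set of $(\eta,\beta)$ with $|\eta|\leq A$ and $q_0\beta=0$.
We have $\sum_y f_{i,m}(y)^2=O(m^n)$. So the points $\xi$ which are not of the
form $\beta+\eta/m$ with $(\eta,\beta)\in\Omega$ contribute $O(\eps)$ to the
first expression, with a constant depending on $\varphi,\chi,h_1,h_2$. Letting
$m\to\infty$ in (ii) gives $|\widehat\sigma|\leq\eps$ outside $\Omega$, so the
complement of $\Omega$ contributes $O(\eps)$ to the second expression.

In the remaining part substitute $\xi=\beta+\eta/m$, so that
$d\xi=m^{-n}d\eta$. By \eqref{eq:young} and Proposition~\ref{prop:circle}(iv),
\[
m^{-n}\widehat f_{i,m}(\beta+\eta/m)\to\widehat f_i(\eta,\beta),\qquad
s_m(\beta+\eta/m)\to\widehat\sigma(\eta,\beta),
\]
and all these quantities are bounded. Dominated convergence on $\Omega$ proves
\eqref{eq:mixing}.

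The polynomial $(Q(t-t')-1)^2$ is a finite sum of products $h_1(t)h_2(t')$,
and it vanishes at $t=\varphi(y/m)$, $t'=\varphi((y+v)/m)$ for $v\in R_m$.
Summing \eqref{eq:mixing} over these products gives
\[
\iint\chi(\omega)\chi(\omega+s)\iint(Q(t-t')-1)^2\,
d\nu_\omega(t)\,d\nu_{\omega+s}(t')\,d\sigma(s)\,d\omega=0 .
\]
Since $\chi$ is arbitrary, the inner double integral vanishes almost
everywhere. Its integrand is continuous and non-negative, so it then vanishes
on the product of the supports.
\end{proof}

\section{Proof of Theorem \ref{theo:BQ}}\label{S5}

We first treat the case $W=\RR^n$, keeping the notation of Section~\ref{S4}.
We use the following finite form of the Beckman--Quarles theorem, proved in
\cite{Tyszka}.

\begin{theorem}[Tyszka]\label{thm:tyszka}
Let $n\geq2$ and let $p_0,p_1\in\RR^n$ be points whose distance is algebraic.
There is a finite subset of $\RR^n$ containing them such that every map from
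this set to $\RR^n$ preserving distance one preserves the distance between
$p_0$ and $p_1$.
\end{theorem}

\subsection{An isometry on average}

Let $r\neq1$ be a positive rational. Let $\{p_0,\dots,p_t\}$ be a set given by
Theorem~\ref{thm:tyszka}, with $p_0=0$ and $|p_1|=r$. Put $c_0=0$, let $c_1$
be either $0$ or $1$, and put $c_i=i$ for $i\geq2$. Since $r\neq1$, we have
$c_i\neq c_j$ whenever $|p_i-p_j|=1$.

Let $\omega\in X$ and $U\in\mathrm O(Q,\RR)$ be distributed according to Haar
measure and $b\in\Zh^n$ according to $\kappa$, independently, and set
\[
\omega_i=\omega+(Up_i,\ c_ib).
\]
If $|p_i-p_j|=1$, then by Proposition~\ref{prop:circle}(v) the distribution of
$(\omega_i,\omega_j-\omega_i)$ is absolutely continuous with respect to
$d\omega\times\sigma$. By Proposition~\ref{prop:limit}, for almost every
$(\omega,U,b)$, any map sending each $p_i$ to a point of
$\operatorname{supp}\nu_{\omega_i}$ preserves distance one. Hence every point
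of $\operatorname{supp}\nu_{\omega_0}$ is at distance $r$ from every point of
$\operatorname{supp}\nu_{\omega_1}$.

In particular, $\operatorname{supp}\nu_\omega$ has diameter at most $2r$ for
almost every $\omega$. Letting $r\to0$, we see that $\nu_\omega$ is almost
always a point mass, say at $\Phi(\omega)$. The function $\Phi$ is measurable
and locally bounded.

Let $Z$ be the set of $(v,b)\in X$ such that
\[
|\Phi(\omega+(v,b))-\Phi(\omega)|=|v|\quad\text{for almost every }\omega .
\]
It is closed, because translation is continuous in $L^1_{\mathrm{loc}}(X)$. We
have shown that it contains $(rv,0)$ and $(rv,b)$ for $\sigma$-almost every
$(v,b)$ and all positive rationals $r\neq1$. Therefore $Z$ contains
$\RR^n\times\{0\}$ and $\{0\}\times\operatorname{supp}\kappa$.

By the second inclusion and Proposition~\ref{prop:circle}(v), $\Phi$ is
invariant under $\{0\}\times q_1\Zh^n$ for some $q_1\geq1$. So there is a
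function $I$ with $\Phi(x,b)=I(x)$ almost everywhere on
$\RR^n\times q_1\Zh^n$. By the first inclusion, for each $v$ we have
$|I(x+v)-I(x)|=|v|$ for almost every $x$. The mollifications of $I$ are then
$1$-Lipschitz, so $I$ has a continuous representative, which is an isometry of
$\RR^n$.

Replacing $\varphi$ by $I^{-1}\circ\varphi$, we may assume that $I$ is the
identity. Put
\[
u(x)=\varphi(x)-x\qquad(x\in V).
\]
Apply \eqref{eq:young} to $h((x,b),t)=\chi(x)\mathbf 1_{q_1\Zh^n}(b)\,Q(t-x)$,
and then replace $m$ by $m/q_1$. We obtain a divisible sequence along which,
for every $C>0$,
\begin{equation}\label{eq:average}
m^{-n}\sum_{x\in\ZZ^n/m,\ |x|\leq C}|u(x)|^2\longrightarrow0 .
\end{equation}

\subsection{An isometry everywhere}

Write $\mathbb E_v$ for the average over $v\in R_m/m$. We claim that for all
large $m$ in our sequence
\begin{equation}\label{eq:submean}
|u(x)|\leq 8n\,\mathbb E_v|u(x+v)|\qquad(x\in V).
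\end{equation}
Put $a=u(x)$; we may assume $a\neq0$. Since $\varphi$ is a homomorphism, we
have $|v-a+u(x+v)|=1$, and so $|u(x+v)|\geq\bigl||v-a|-1\bigr|$. If
$|a|\geq3$, this is at least $|a|-2\geq|a|/3$. If $|a|<3$, then
\[
\bigl||v-a|-1\bigr|+\bigl||v+a|-1\bigr|
\geq\frac{4|B(v,a)|}{|v+a|+|v-a|}\geq\frac{B(v,a)^2}{2|a|}.
\]
By Proposition~\ref{prop:circle}(iv), the quadratic forms
$a\mapsto\mathbb E_vB(v,a)^2$ converge to $Q/n$, so they are eventually at
least $Q/(2n)$. As $R_m=-R_m$, averaging over $v$ gives \eqref{eq:submean}.

Now fix $x\in V$, so that $x\in\ZZ^n/m$ for large $m$. Take $k$ from
Proposition~\ref{prop:circle}(iii), and let $P_m$ be the $k$-fold convolution
of the uniform probability measure on $R_m$. By Parseval's identity,
$\sum_yP_m(y)^2\ll m^{-n}$. Iterating \eqref{eq:submean} and applying
Cauchy--Schwarz, we get
\[
|u(x)|\leq(8n)^k\sum_{y\in\ZZ^n}P_m(y)\,|u(x+y/m)|
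\ll\Bigl(m^{-n}\sum_{|y|\leq km}|u(x+y/m)|^2\Bigr)^{1/2}.
\]
The right-hand side tends to zero by \eqref{eq:average}. Hence $u(x)=0$, and
the theorem holds for $W=\RR^n$.

\subsection{Ordered fields}

In general, we may assume that $W=F^n$ with the sum of squares, that $F$ is
real closed, and that $\varphi(0)=0$. Let $\mathcal O\subseteq F$ be the ring
of elements bounded in absolute value by an integer, and let
$\operatorname{st}\colon\mathcal O\to\RR$ be the standard part map, which is a
ring homomorphism. By Lemma~\ref{lem:paths} and the triangle inequality,
$\varphi(V)\subseteq\mathcal O^n$. The map $\operatorname{st}\circ\varphi$
preserves distance one, so it is an isometry by the real case. In other words,
\[
\operatorname{st}Q(\varphi(x)-\varphi(y))=Q(x-y)\qquad(x,y\in V).
\]
It follows that $\varphi$ is faithful. Since $G(V)$ is connected,
Theorem~\ref{theo:faithful} shows that $\varphi$ is an isometry.\qed

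\section{Proof of Corollary \ref{intro:corollary}}\label{S6}

Choose a basis $v_1,\dots,v_n$ of $V$ contained in $S$, and put $v_0=0$. Add
to the language of ordered rings an $n$-tuple of constants $t_x$ for each
$x\in\Lambda$, and write $\Delta(x,y)$ for the sum of the squares of the
coordinates of $t_x-t_y$. Consider the axioms of real closed fields together
with the sentences
\begin{itemize}
\item $\Delta(x,y)=1$, for all adjacent $x,y$;
\item $\Delta(x,y)\neq0$, for all distinct $x,y$, if $n=3$ or $n=4$;
\item $\Delta(x,y)\neq1$, for all non-adjacent $x,y$, if $n=4$.
\end{itemize}
By Theorems~\ref{theo:BQ} and~\ref{theo:faithful}, every model satisfies
\begin{equation}\label{eq:gram}
\Delta(v_i,v_j)=Q(v_i-v_j)\qquad(0\leq i,j\leq n).
\end{equation}
By the compactness theorem, \eqref{eq:gram} already follows from finitely many
of the sentences. Let $H_V$ be the subgraph of $G(V)$ induced on
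$v_0,\dots,v_n$ and the points that occur in them.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Let
$\varphi\colon H_V\to G(W)$ be a homomorphism, injective if $n=3$ and faithful
if $n=4$. Embedding $W$ in Euclidean $n$-space, we find that the images
$\varphi(x)$ satisfy \eqref{eq:gram}. So the vectors
$\varphi(v_i)-\varphi(v_0)$ of $W$ have the same Gram matrix as the basis
$v_1,\dots,v_n$. Since $\dim W\leq n$, the spaces $W$ and $V$ are
isometric.\qed

\section{Proof of Theorem \ref{theo:MAIN}}\label{S7}

Let $V_{n,d}$ be $\QQ^n$ with the form $(x_1^2+\dots+x_n^2)/d^2$, and put
$r=(d'/d)^2$. The spaces $V_{n,d}$ and $V_{n,d'}$ are isometric if and only if
the forms $\sum x_i^2$ and $r\sum x_i^2$ are rationally equivalent. By
\cite[Ch.~IV]{Serre}, this happens if and only if $r^n$ is a square and the
Hilbert symbols satisfy
\[
(r,-1)_p^{\,n(n-1)/2}=1\qquad\text{for all primes }p .
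\]
For odd $n$, this says that $r$ is a square. For $n\equiv2\pmod4$, it says
that $r$ is a sum of two rational squares. For $4\mid n$, it always holds.
Thus $V_{n,d}$ and $V_{n,d'}$ are isometric exactly when $r\in D_n$, and in
that case their graphs are isomorphic.

Conversely, suppose that $G(\QQ^n,d)$ and $G(\QQ^{n'},d')$ are isomorphic,
with $n\geq n'$. If $n\geq3$, Corollary~\ref{intro:corollary} shows that the
two spaces are isometric, so $n=n'$ and $r\in D_n$. If $n\leq2$, then $n=n'$,
because vertices have degree two in dimension one and infinite degree in
dimension two. In this case $d^2$ and $d'^2$ both lie in the group $D_n$, and
so does $r$. The assertions about subgraphs and homomorphisms follow from the
last sentence of Corollary~\ref{intro:corollary}.

It remains to check that there are infinitely many classes when $n\geq3$ and
$4\nmid n$. Every prime $p\equiv3\pmod8$ is a sum of three squares, so
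$\sqrt p$ occurs as a distance in $\QQ^n$. The quotient of two distinct such
primes is not a sum of two rational squares. Hence the graphs
$G(\QQ^n,\sqrt p)$ are pairwise non-isomorphic.\qed

\end{document}
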